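\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbf D}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bT}{\mathbf T}
\newcommand{\co}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\ares}{\mathbf{res}^{\#}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\title[Residues for maps of finite Tor-dimension]{Grothendieck duality and residues for maps of finite Tor-dimension}
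\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nayak and Sastry proved that the residues attached to Verdier's isomorphism for a smooth map obey the formulas (R1)--(R10) of \emph{Residues and Duality}. We remove the smoothness hypothesis. For any map of commutative rings, and any sequence whose Koszul complex is perfect over the base, we construct a residue symbol. It is characterised by (R1), (R5) and (R6), and is given by a closed formula in ordinary traces. For every separated finite-type map of finite Tor-dimension between noetherian schemes, in any characteristic, this symbol is the local trace of Grothendieck duality composed with a unique map from differential forms to the dualizing sheaf. For flat maps that map is the fundamental class of Alonso, Jerem\'{\i}as and Lipman. We prove (R1)--(R7) and (R9) in general. We prove (R10) for perfect extensions of flat algebras, with a trace which for singular targets takes values in Hochschild homology. The converse half of (R8) turns out to characterise smoothness.
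\end{abstract}

\maketitle

Rings are commutative, and are noetherian only where this is said. Schemes are noetherian. The derived category of a ring $A$ is $\D(A)$, and tensor products in derived categories are derived. The shift $[n]$ is treated as tensoring with $\mathbb Z[n]$. The symbol $\pm$ denotes a sign depending only on the integer $n$ under discussion. For $\bt=(t_1,\dots,t_n)$ we put $d\bt=dt_1\wedge\dots\wedge dt_n$ and $\bt^m=(t_1^m,\dots,t_n^m)$. The generalised fraction with numerator $\omega$ and denominators $\bt$ is written $[\omega;\bt]$.

\section{\bf Introduction}

Let $f\colon X\to Y$ be a separated map of finite type whose fibres have dimension at most $n$, and let $\omega_f=H^{-n}(f^!\co_Y)$. For a closed subscheme $Z$ of $X$ which is finite over $Y$, duality theory supplies an abstract residue
\[\ares_Z\colon \mathrm R^n_Zf_*\omega_f\longrightarrow\co_Y .\]
The purpose of this paper is to compute it on differential forms whenever $f$ has finite Tor-dimension, with no restriction on the singularities or the characteristic.

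For smooth $f$, Verdier's isomorphism \cite{Ve} identifies $\omega_f$ with $\Omega^n_{X/Y}$. Nayak and Sastry \cite{NS2} show that the resulting residues satisfy the formulas (R1)--(R10) of \cite[III, \S9]{RD}, which Conrad \cite{Co} had proved in the setting of residual complexes. Outside the smooth case there are several partial theories.

H\"ubl, Kunz and Sastry \cite{HK,HS} obtain a residue theorem for generically smooth equidimensional maps between excellent schemes without embedded points. Ang\'eniol and El Zein \cite{AEZ} construct a map $\Omega^n_{X/Y}\to\omega_f$ for equidimensional maps of finite Tor-dimension over $\mathbb Q$; see also \cite{ALJ}. Lipman \cite{L1} uses Hochschild homology to define residues, without reference to duality, for quasi-regular sequences whose quotient is finite and projective over the base. Alonso, Jerem\'{\i}as and Lipman \cite{AJL} attach a \emph{fundamental class} to every flat map, and Lipman and Neeman \cite{LN} identify it with Verdier's isomorphism when the map is smooth. That the fundamental class should globalise the residues is the programme of \cite[\S\S5.5--5.6]{L2}. It is recorded as unfinished in \cite[\S0.6]{AJL} and in the introduction to \cite{LN}. One is led to ask:
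\begin{quotation}
\emph{Which maps carry a residue symbol with the classical properties, and is that symbol the trace of duality theory?}
\end{quotation}

Let $A\to R$ be any map of rings. Call a sequence $\bt$ in $R$ \emph{admissible} if its Koszul complex $K(\bt)=K(\bt;R)$ is perfect over $A$. For noetherian rings with $R$ of finite Tor-dimension over $A$, this just says that $R/(\bt)$ is finite over $A$. The sequence need not be regular. Our answer has three parts.

\begin{enumerate}
\item[{\bf 1.}] There is exactly one way of attaching to every admissible $\bt$ of length $n$ an $A$-linear map $\Res_{R/A}[-;\bt]\colon\Omega^n_{R/A}\to A$ so that the following hold (Theorems~\ref{thm:exist} and~\ref{thm:formula}).
\begin{enumerate}
\item[(R1)] If $s_i=\sum_ju_{ij}t_j$, and $\bs$ and $\bt$ are admissible of length $n$, then $\Res_{R/A}[\omega;\bt]=\Res_{R/A}[\det(u_{ij})\omega;\bs]$.
\item[(R5)] The symbol commutes with each base change $A\to A'$ such that $\operatorname{Tor}^A_i(R,A')=0$ for $i>0$.
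\item[(R6)] $\Res_{R/A}[g\,d\bt;\bt]=\tr_A(g\mid K(\bt))$, the trace of multiplication by $g\in R$ on the perfect complex $K(\bt)$.
\end{enumerate}
\item[{\bf 2.}] If $f$ as above has finite Tor-dimension, there is a unique map $c_f\colon\Omega^n_{X/Y}\to\omega_f$ which, after every flat base change, transforms $\ares_Z$ into this symbol. It is Verdier's isomorphism if $f$ is smooth, and the fundamental class, up to sign, if $f$ is flat (Theorem~\ref{thm:main}).
\item[{\bf 3.}] The symbol satisfies (R1)--(R7), (R9) and the vanishing half of (R8) in all cases. It satisfies (R10) for perfect extensions of flat algebras and for finite flat complete intersections (Theorem~\ref{thm:R}). For flat families, the other half of (R8) holds universally if and only if the family is smooth (Theorem~\ref{thm:R8}).
\end{enumerate}

\subsection{Residues as traces}
The uniqueness in the first item comes from an explicit formula. For $n=1$ it says that $\Res[g\,db;t]$ is the coefficient of $\eps$ in
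\[\tr_{A[\eps]}\bigl(g\mid K(t+\eps b)\bigr)-\tr_{A[\eps]}\bigl(gb\mid K(t+\eps)\bigr),\qquad \eps^2=0.\]
For general $n$ there are $2^n$ terms and no denominators. Transitivity, restriction and the formula for exterior derivatives then become statements about traces of endomorphisms. Extracting residues from a first-order deformation is an idea familiar from the Contou-Carr\`ere symbol \cite{APR,GO}.

The existence proof is a derived form of Lipman's pairing between Hochschild cohomology and homology \cite{L1}, which in turn descends from Tate's definition of residues as traces \cite{Ta}.

\subsection{The fundamental class}
The link with duality is that the counit for the diagonal acts as the integral kernel of the identity operator. This viewpoint underlies the description of the fundamental class in \cite{ILN}, and the Hochschild classes of perfect complexes in \cite{KS}. As a consequence of the second item, $c_f$ has in every characteristic the trace property that characterises the class of \cite{AEZ} (Corollary~\ref{cor:trace}). The need for such a result is pointed out in \cite[\S0.6]{AJL}.

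\subsection{Limits of the results}
Finite Tor-dimension along the zeros of $\bt$ is necessary for (R6) to make sense, and examples showing the need for our hypotheses are collected in Remark~\ref{rem:sharp}. Two things are not done here. The second item is proved for ordinary schemes and not for formal schemes, although the first and third apply to adic rings. Also, for a general perfect extension of a singular algebra the trace in (R10) takes values in Hochschild homology, and we do not claim that it lifts to differential forms.

\section{\bf Preliminaries}

\subsection{Koszul complexes}
The complex $K(\bt)$ lies in degrees $-n,\dots,0$. Let $\iota\colon R\to K(\bt)$ be the inclusion of the term of degree $0$, and $\pi\colon K(\bt)\to R[n]$ the projection to the term of degree $-n$. Set
\[\varphi_\bt=\iota[n]\circ\pi\colon K(\bt)\longrightarrow K(\bt)[n].\]

\begin{lem}\label{lem:adm}
\textup{(a)} If $\bt$ is admissible and $V(\bs)\subset V(\bt)$, then $\bs$ is admissible.

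\textup{(b)} Let $A$ and $R$ be noetherian. If $R$ has finite Tor-dimension over $A$ and $R/(\bt)$ is finite over $A$, then $\bt$ is admissible. If $\bt$ is admissible, then $R/(\bt)$ is finite over $A$ and $R_x$ has finite Tor-dimension over $A$ for each $x\in V(\bt)$.
\end{lem}

\begin{proof}
(a) Since $K(ab)$ is an extension of $K(a)$ and $K(b)$, every $\bt^m$ is admissible. Choose $m$ with all $t_i^m\in(\bs)$. The complex $K(\bt^m,\bs)$ is obtained from $K(\bt^m)$ by taking cones, so it is perfect over $A$. It is isomorphic to $K(0,\dots,0,\bs)$, which has $K(\bs)$ as a summand.

(b) Under the first hypotheses $K(\bt)$ has finite Tor-dimension and finitely generated cohomology over $A$, so it is perfect. Conversely, if $\bt$ is admissible then $H^0K(\bt)=R/(\bt)$ is finite. Let $x\in V(\bt)$ lie over $y\in\Spec A$, and let $C$ be the derived tensor product $R_x\otimes_Ak(y)$. Then $K(\bt)\otimes_RC$ is bounded. By Nakayama's lemma, $H^jC\ne0$ implies $H^j(K(\bt)\otimes_RC)\neq0$. So $C$ is bounded, and the local flatness criterion applies.
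\end{proof}

\subsection{Traces}
An endomorphism $u$ of a perfect $M\in\D(A)$ has a trace $\tr_A(u\mid M)$, which commutes with base change. The trace of the identity is the Euler characteristic, a locally constant integer. If $u$ is a chain map preserving a finite filtration with perfect graded pieces, its trace is the sum of the traces on those pieces \cite[V, 3.7.7]{Il}.

\begin{lem}\label{lem:trace}
Let $B$ be an $A$-algebra, $u$ an endomorphism of a perfect $M\in\D(B)$, and $N\in\D(B)$ perfect over $A$. Then $M\otimes_BN$ is perfect over $A$, and
\[\tr_A(u\otimes1\mid M\otimes_BN)=\tr_A\bigl(\tr_B(u\mid M)\mid N\bigr).\]
\end{lem}

\begin{proof}
Represent $u$ by a chain endomorphism of a bounded complex of finite projective modules. The filtration by degree reduces us to a single projective module, and adding a complement reduces us to a free one. Both sides are then $\sum_i\tr_A(u_{ii}\mid N)$.
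\end{proof}

\subsection{Duality}
For a separated finite-type map $f\colon X\to Y$ and a closed $Z\subset X$ proper over $Y$, there is a trace $\Tr_Z\colon\mathbf Rf_*\RG_Zf^!\co_Y\to\co_Y$. It is obtained from the counit of any compactification of $f$. We use the following standard facts; see \cite[Ch.~4]{L3} and \cite[\S3]{NS1}.
\begin{enumerate}
\item[(D1)] The complex $f^!\co_Y$ and the map $\Tr_Z$ commute with flat base change, and with restriction to open neighbourhoods of $Z$.
\item[(D2)] Let $X=\Spec R$ and $Y=\Spec A$, and write $D_R$ for $f^!\co_Y$. If $K\in\D(R)$ is perfect and supported on $Z$, then $\Tr_Z$ induces a bijection $\Hom_{\D(R)}(K,D_R)\to\Hom_{\D(A)}(K,A)$.
\item[(D3)] If $h\colon X'\to X$ is finite, then $\Tr_{h^{-1}Z}$ is the composite of $\Tr_Z$ with the map induced by the counit $\Tr_h\colon h_*h^!f^!\co_Y\to f^!\co_Y$.
\end{enumerate}
If the fibres of $f$ have dimension at most $n$, then $H^j(f^!\co_Y)=0$ for $j<-n$. This gives a map $\omega_f[n]\to f^!\co_Y$, and $\ares_Z$ is the map induced by it and $\Tr_Z$. In the affine case we write $\omega_R$ for $\omega_f$. If $R$ has finite Tor-dimension over $A$ and is a quotient of $P=A[x_1,\dots,x_N]$, then $R$ is perfect over $P$. So $D_R=\RHom_P(R,D_P)$ has bounded coherent cohomology.

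\section{\bf Residues}

\subsection{Kernels}
Let $P$ be a flat $A$-algebra and $P^e=P\otimes_AP$. For $N,N'\in\D(P)$, let $N\boxtimes N'$ denote $N\otimes_AN'$ viewed in $\D(P^e)$. For $L\in\D(P^e)$ and $M\in\D(P)$, we form $L\otimes_PM$ using the second factor of $P^e$, and let $P$ act on it through the first. Put $\delta^*L=P\otimes_{P^e}L$. Thus $\delta^*(N\boxtimes N')=N\otimes_PN'$, and $\HH_n(P)=H^{-n}(\delta^*P)$ is Hochschild homology over $A$. Antisymmetrisation gives a natural $P$-linear map
\[\alpha\colon\Omega^n_{P/A}\longrightarrow\HH_n(P),\]
which is bijective if $n\le1$ or if $P$ is smooth \cite[\S\S1.1, 1.3, 3.4]{Lo}.

Let $M\in\D(P)$ be perfect over $A$. Put $M^*=\RHom_A(M,A)\in\D(P)$, and let $\ev\colon M^*\otimes_PM\to A$ be evaluation. A map $\kappa\colon L\to N\boxtimes M^*$ in $\D(P^e)$ has an associated \emph{operator}
\[L\otimes_PM\xrightarrow{\kappa\otimes1}N\otimes_A(M^*\otimes_PM)\xrightarrow{1\otimes\ev}N .\]

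\begin{lem}\label{lem:kernel}
This gives a bijection $\Hom_{\D(P^e)}(L,N\boxtimes M^*)\to\Hom_{\D(P)}(L\otimes_PM,N)$.
\end{lem}

\begin{proof}
Both sides are cohomological in $L$ and take sums to products, so it suffices to treat $L=P^e[i]$. The map is then $H^{-i}$ of $N\otimes_AM^*\to\RHom_A(M,N)$. This is an isomorphism because $M$ is perfect over $A$.
\end{proof}

In particular, each $\varphi\colon M\to M[n]$ in $\D(P)$ is the operator of a unique \emph{kernel} $\kappa_\varphi\colon P\to M[n]\boxtimes M^*$. Applying $H^{-n}$ to
\[\delta^*P\xrightarrow{\delta^*\kappa_\varphi}M[n]\otimes_PM^*\xrightarrow{\ev}A[n]\]
we get an $A$-linear map $\langle\varphi,-\rangle_P\colon\HH_n(P)\to A$.

\begin{lem}\label{lem:pair}
Let $h\in\HH_n(P)$.
\begin{enumerate}
\item[(a)] If $u\colon Q\to P$ is a map of flat $A$-algebras and $h=u_*h'$, then $\langle\varphi,h\rangle_P=\langle\varphi,h'\rangle_Q$.
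\item[(b)] If $M$ and $N$ are perfect over $A$, and $a\colon M\to N$ and $b\colon N\to M[n]$ are maps in $\D(P)$, then $\langle ba,h\rangle_P=\langle a[n]\,b,h\rangle_P$.
\item[(c)] $\langle g\varphi,h\rangle_P=\langle\varphi,gh\rangle_P$ for $g\in P$.
\item[(d)] The pairing commutes with derived base change along any $A\to A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $L\in\D(P^e)$ there are natural maps $L\otimes_QM\to L\otimes_PM$ and $\delta_Q^*L\to\delta_P^*L$, compatible with evaluation. The first shows that $\kappa_\varphi\circ u$ is the kernel of $\varphi$ over $Q$. The second then gives the equality.

(b) Let $\kappa\colon P\to M[n]\boxtimes N^*$ have operator $b$. The two kernels are $(1\boxtimes a^*)\kappa$ and $(a[n]\boxtimes1)\kappa$. Now use $\ev_M(a^*\otimes1)=\ev_N(1\otimes a)$.

(c) The kernel of $g\varphi$ is $(g\otimes1)\kappa_\varphi$, and $\delta^*\kappa_\varphi$ is $P$-linear.

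(d) Since $M$ is perfect over $A$, both $M^*$ and $\ev$ commute with base change. So the base change of $\kappa_\varphi$ is the kernel of the base change of $\varphi$.
\end{proof}

\subsection{Construction of the symbol}
Let $A\to R$ be arbitrary and $\bt$ admissible of length $n$. Choose a surjection $P\to R$ from a polynomial $A$-algebra, possibly in infinitely many variables, and regard $\varphi_\bt$ as a map in $\D(P)$.

\begin{lem}\label{lem:descend}
The map $\omega\mapsto\langle\varphi_\bt,\alpha\omega\rangle_P$ on $\Omega^n_{P/A}$ factors through $\Omega^n_{R/A}$. The resulting map $\rho_\bt\colon\Omega^n_{R/A}\to A$ is independent of $P$.
\end{lem}

\begin{proof}
Let $\omega=b_0\,db_1\wedge\dots\wedge db_n$, and map $Q=A[x_0,\dots,x_n]$ to $P$ by $x_i\mapsto b_i$. By Lemma~\ref{lem:pair}(a), the value on $\omega$ is the value over $Q$ on $x_0\,dx_1\wedge\dots\wedge dx_n$. It therefore depends only on the images of the $b_i$ in $R$.

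Suppose some $b_j$ maps to zero in $R$. Then $Q\to R$ factors through the flat algebra $Q/(x_j)$, over which the form vanishes. So the value is zero, again by (a). Such forms generate the kernel of $\Omega^n_{P/A}\to\Omega^n_{R/A}$ as an abelian group.
\end{proof}

\begin{prop}\label{prop:norm}
There is a sign $\sigma_n$, depending only on $n$, such that $\rho_\bt(g\,d\bt)=\sigma_n\tr_A(g\mid K(\bt))$ for all $g\in R$.
\end{prop}

\begin{proof}
Map $S=A[T_1,\dots,T_n]$ to $R$ by $T_i\mapsto t_i$. By Lemma~\ref{lem:pair}(c) and (a), the left side is $\langle g\varphi_\bt,\alpha(d\bT)\rangle_S$. Let $\Delta$ be the Koszul resolution of $S$ over $S^e$, on the elements $T_i\otimes1-1\otimes T_i$, and let $e$ be its top basis element. Then $\alpha(d\bT)=\pm e$, since for $A=\mathbb Z$ both generate $\HH_n(S)$.

Regard complexes of $A$-modules as complexes over $S$ through $\bT\mapsto0$. The complex $K'=A\otimes_S\Delta$ is a free resolution of $A$ over $S$. For a complex $N$ of $A$-modules, $K'\otimes_SN$ is a direct sum of shifts of $N$. Let $j_N\colon N[n]\to K'\otimes_SN$ be the summand belonging to $e$. For $\psi\colon N\to N[n]$ in $\D(S)$, let $\psi^\flat$ be the composite
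\[N[n]\xrightarrow{j_N}K'\otimes_SN\xrightarrow{1\otimes\psi}K'\otimes_SN[n]\longrightarrow N[n],\]
whose last arrow is the augmentation. We claim that, for $N$ perfect over $A$,
\begin{equation}\label{eq:flat}
\langle\psi,e\rangle_S=\pm\tr_A(\psi^\flat).
\end{equation}
We may take $N$ to be a bounded complex of finite projective $A$-modules. Then $\kappa_\psi$ is represented by a chain map $\kappa\colon\Delta\to\Hom_A(N,N[n])$. The map $\psi$ is represented by the corresponding map $\Delta\otimes_SN\to N[n]$, whose source is a projective resolution of $N$. Hence $\psi^\flat=\pm\kappa(e)$, while $\langle\psi,e\rangle_S$ is $\pm$ the alternating trace of $\kappa(e)$. This proves \eqref{eq:flat}.

Now let $F$ be a free resolution of $R$ over $S$, and lift $g$ to $F$. In $\D(S)$ we have $K(\bt)\cong N:=A\otimes_SF$. Under this isomorphism $g\varphi_\bt=\varphi_\bT\otimes g$, where $\varphi_\bT$ is viewed as a map $A\to A[n]$. Also $j_N=j_A\otimes1_F$. Therefore $(g\varphi_\bt)^\flat=\varphi_\bT^\flat\otimes g$, where $\varphi_\bT^\flat\in\operatorname{End}_{\D(S)}(A[n])=A$.

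The element $\varphi_\bT^\flat$ is the image of the corresponding element for $A=\mathbb Z$. In that case $\varphi_\bT$ generates $\operatorname{Ext}^n_S(\mathbb Z,\mathbb Z)$, and $\psi\mapsto\psi^\flat$ maps this group isomorphically to $\mathbb Z$. So $\varphi_\bT^\flat=\pm1$, and \eqref{eq:flat} finishes the proof.
\end{proof}

We define
\[\Res_{R/A}[\omega;\bt]=\sigma_n\,\rho_\bt(\omega).\]
If $R$ is flat over $A$, we also put $\Res_{R/A}[h;\bt]=\sigma_n\langle\varphi_\bt,h\rangle_R$ for $h\in\HH_n(R)$. By Lemma~\ref{lem:pair}(a), the two definitions agree when $h=\alpha\omega$.

\begin{thm}\label{thm:exist}
The symbol satisfies \textup{(R1)}, \textup{(R5)} and \textup{(R6)}, and it vanishes on $(\bt)\Omega^n_{R/A}$.
\end{thm}

\begin{proof}
For (R1), the exterior powers of $(u_{ij})$ give a map $a\colon K(\bs)\to K(\bt)$ with $a\iota_\bs=\iota_\bt$ and $\pi_\bt a=\det(u_{ij})\pi_\bs$. Put $b=\iota_\bs[n]\pi_\bt$. Then $a[n]b=\varphi_\bt$ and $ba=\det(u_{ij})\varphi_\bs$, so Lemma~\ref{lem:pair}(b) and (c) apply.

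Under the hypothesis of (R5), the derived base change of $(K(\bt),\varphi_\bt)$ is the corresponding pair for $R\otimes_AA'$. So (R5) follows from Lemma~\ref{lem:pair}(d). Formula (R6) is Proposition~\ref{prop:norm}. Finally, $t_i$ acts null-homotopically on $K(\bt)$, so $t_i\varphi_\bt=0$, and Lemma~\ref{lem:pair}(c) gives the vanishing.
\end{proof}

\subsection{The closed formula}
Put $A[\eps]=A[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$ and $R[\eps]=R\otimes_AA[\eps]$. For $\bb\in R^n$, the sequence $\bt+\eps\bb=(t_i+\eps_ib_i)_i$ is admissible over $A[\eps]$ by Lemma~\ref{lem:adm}(a). Define
\[\tau_\bt(g;\bb)=\text{the coefficient of $\eps_1\cdots\eps_n$ in }\tr_{A[\eps]}\bigl(g\mid K(\bt+\eps\bb;R[\eps])\bigr).\]
For $I\subset\{1,\dots,n\}$ let $b_I=\prod_{i\in I}b_i$. Let $\bb^I$ be the sequence obtained from $\bb$ by replacing $b_i$ with $1$ for each $i\in I$.

\begin{thm}\label{thm:formula}
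Consider a class of admissible triples $(A,R,\bt)$, with $\bt$ of length $n$. Assume it is stable under passing to $(A[\eps],R[\eps],\bt)$, and under replacing $\bt$ by a sequence of length $n$ with the same zero set. Every symbol on this class which is $A$-linear and satisfies \textup{(R1)}, \textup{(R6)}, and \textup{(R5)} for $A\to A[\eps]$, is given by
\begin{equation}\label{eq:closed}
\Res_{R/A}[g\,d\bb;\bt]=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\tau_\bt(g\,b_I;\bb^I).
\end{equation}
In particular it is the symbol of Theorem~\ref{thm:exist}.
\end{thm}

\begin{proof}
Put $\theta_i=t_i\,db_i-b_i\,dt_i$. We have
\[t_i^2=(t_i-\eps_ib_i)(t_i+\eps_ib_i),\qquad (t_i-\eps_ib_i)\,d(t_i+\eps_ib_i)=t_i\,dt_i+\eps_i\theta_i .\]
So (R6) and (R1) over $A[\eps]$ give
\begin{equation}\label{eq:deform}
\tr_{A[\eps]}\bigl(g\mid K(\bt+\eps\bb)\bigr)=\Res\Bigl[g\bigwedge_{i=1}^n(t_i\,dt_i+\eps_i\theta_i);\bt^2\Bigr].
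\end{equation}
By (R5) we may expand the right side in the $\eps_i$. This yields
\begin{equation}\label{eq:tau}
\tau_\bt(g;\bb)=\Res_{R/A}[g\,\theta_1\wedge\dots\wedge\theta_n;\bt^2].
\end{equation}
Replacing $b_i$ by $1$ turns $\theta_i$ into $-dt_i$, and $\theta_i-b_i(-dt_i)=t_i\,db_i$. Hence the alternating sum in \eqref{eq:closed} is $\Res_{R/A}[g\,t_1\cdots t_n\,d\bb;\bt^2]$. By (R1) this equals $\Res_{R/A}[g\,d\bb;\bt]$.
\end{proof}

For smooth algebras over noetherian rings, the symbols of \cite[\S10]{NS2} and \cite[Appendix~A]{Co} have the three properties, so both agree with ours. The same holds for the symbol of \cite{L1} on regular sequences in noetherian algebras with finite flat quotient.

\begin{cor}\label{cor:inv}
Let $R\to R'$ be a map of $A$-algebras inducing a quasi-isomorphism $K(\bt;R)\to K(\bt;R')$, with $\bt$ admissible. Then $\Res_{R/A}[\omega;\bt]=\Res_{R'/A}[\omega;\bt]$ for $\omega\in\Omega^n_{R/A}$. This applies in particular if $R'$ is flat over $R$ and $R/(\bt)=R'/(\bt)$.
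\end{cor}

\begin{proof}
Filtering by powers of $(\eps_1,\dots,\eps_n)$ shows that the complexes $K(\bt+\eps\bb)$ for $R$ and $R'$ are quasi-isomorphic. Now apply \eqref{eq:closed}. For the last assertion, note that $\bt$ annihilates the cohomology of $K(\bt)$.
\end{proof}

\section{\bf The fundamental class}

In the first two subsections $A$ is noetherian, and $R$ is a finite-type $A$-algebra of finite Tor-dimension whose fibres have dimension at most $n$.

\subsection{Residues detect sections}
Let $Z=V(\bt)$ be finite over $A$. The projection $\pi$ factors uniquely in $\D(R)$ through a map $\tilde\pi\colon K(\bt)\to\RG_ZR[n]$. Representing $\RG_ZR$ by the stable Koszul complex, one sees that $\tilde\pi\iota$ is the class $\pm[1;\bt]\in H^n_Z(R)$. Thus for $w\in\omega_R=H^{-n}D_R$, the element $\pm\ares_Z[w;\bt]$ is the image of $w$ under
\begin{equation}\label{eq:ares}
D_R\xrightarrow{1\otimes\tilde\pi\iota}\RG_ZD_R[n]\xrightarrow{\Tr_Z}A[n].
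\end{equation}
Apply (D2) to $K(\bt)^\vee[n]\cong K(\bt)$. This complex lies in degrees $\le0$ and has $H^0=R/(\bt)$, so we obtain
\begin{equation}\label{eq:locdual}
H^{-n}(D_R\otimes_RK(\bt))\cong\Hom_A(R/(\bt),A).
\end{equation}
Under this isomorphism the image of $w$ is the functional $g\mapsto\pm\ares_Z[gw;\bt]$.

\begin{lem}\label{lem:detect}
Let $0\neq w\in\omega_R$. There are a flat noetherian $A$-algebra $A'$, a principal localisation $R'$ of $R\otimes_AA'$, an admissible $\bt\in R'^{\,n}$ and $g\in R'$ such that $\ares_{V(\bt)}[gw;\bt]\neq0$.
\end{lem}

\begin{proof}
Choose a point $x$ of the support of $w$ which is closed in its fibre. Replace $A$ by its completed local ring at the image of $x$. By faithful flatness we still have $w_x\ne0$.

Choose $t_1,\dots,t_n$ vanishing at $x$, so that $x$ is isolated in the closed fibre of $V(\bt)$. As $A$ is henselian, $V(\bt)$ is the disjoint union of a finite local $A$-scheme $Z$ containing $x$ and another scheme. After inverting a lift of the corresponding idempotent, we have $V(\bt)=Z$.

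Suppose $\ares_Z[gw;\bt^m]=0$ for all $g$ and $m$. By \eqref{eq:locdual}, $w$ maps to zero in $H^{-n}(D_R\otimes K(\bt^m))$, and hence in $H^{-n}(D_R\otimes R/(\bt^m))$. Represent $D_R$ by a bounded above complex $F$ of finite free modules, and $w$ by a cocycle $z$. Then $z\in dF^{-n-1}+(\bt^m)F^{-n}$ for every $m$. Krull's intersection theorem gives $w_x=0$, a contradiction.
\end{proof}

\subsection{The affine construction}
Choose a surjection $P\to R$, where $P$ is flat and of finite type over $A$ and $R$ is perfect over $P$. A polynomial algebra will do. If $R$ is flat over $A$, so will $P=R$.

Let $W=\Spec P$, with diagonal $\delta$ and projections $p_1,p_2\colon W\times_AW\to W$. Flat base change identifies $p_1^!\co_W$ with $P\boxtimes D_P$. Since $\delta^!p_1^!\co_W=\co_W$, the counit for $\delta$ is a map
\[\eta\colon P\longrightarrow P\boxtimes D_P\qquad\text{in }\D(P^e).\]
Let $Z\subset\Spec R$ be closed and finite over $A$. Put $\Gamma=\RG_ZP$, with its natural map $\gamma\colon\Gamma\to P$.

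\begin{lem}\label{lem:repro}
The following composite is $\gamma$:
\[\Gamma=P\otimes_P\Gamma\xrightarrow{\eta\otimes1}P\otimes_A(D_P\otimes_P\Gamma)\xrightarrow{1\otimes\Tr_Z}P .\]
\end{lem}

\begin{proof}
On $\D(P^e)$, the functor $-\otimes_P\Gamma$ is $p_{1*}\RG_{W\times Z}$. By (D1), the second arrow is the trace of $p_1$ along $W\times Z$. Since $\delta^{-1}(W\times Z)=Z$, (D3) shows that the composite is the trace of $p_1\delta=1_W$ along $Z$. That trace is $\gamma$.
\end{proof}

Because $R$ is perfect over $P$, we have
\[R\boxtimes D_R=\RHom_{P^e}(P\boxtimes R,\,R\boxtimes D_P).\]
Moreover $P\otimes_{P^e}(P\boxtimes R)=R=P\otimes_{P^e}(R\boxtimes P)$. Tensoring $\eta$ with $R\boxtimes P$ gives a map $R\to R\boxtimes D_P$. By adjunction it corresponds to a map
\[\eta_R\colon P\longrightarrow R\boxtimes D_R .\]
Let $\lambda$ be the composite $D_R\otimes_PR\otimes_P\Gamma\to D_P\otimes_P\Gamma\to A$ of evaluation and $\Tr_Z$. Tensor Lemma~\ref{lem:repro} with $R$ and use the definition of $\eta_R$. We find that
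\begin{equation}\label{eq:repro}
R\otimes_P\Gamma\xrightarrow{\eta_R\otimes1}R\otimes_A(D_R\otimes_PR\otimes_P\Gamma)\xrightarrow{1\otimes\lambda}R
\qquad\text{is}\qquad1\otimes\gamma .
\end{equation}
Define a $P$-linear map
\[c_P\colon\Omega^n_{P/A}\xrightarrow{\alpha}\HH_n(P)\xrightarrow{\delta^*\eta_R}H^{-n}(R\otimes_PD_R)\longrightarrow H^{-n}(D_R)=\omega_R,\]
whose last arrow comes from the $R$-module structure on $D_R$.

\begin{prop}\label{prop:key}
If $\bt\in R^n$ is admissible and $Z=V(\bt)$, then
\[\ares_Z[c_P(\omega);\bt]=\pm\Res_{R/A}[\omega;\bt]\qquad(\omega\in\Omega^n_{P/A}).\]
\end{prop}

\begin{proof}
Put $M=K(\bt;R)$, and note that $R\otimes_P\Gamma=\RG_ZR$. The pairing
\[\beta=\lambda\circ(1\otimes\tilde\pi)\colon D_R\otimes_PM\longrightarrow A[n]\]
is adjoint to a map $\beta'\colon D_R\to M^*[n]$ in $\D(P)$. Consider
\[\kappa=(\iota\boxtimes\beta')\circ\eta_R\colon P\longrightarrow M\boxtimes M^*[n].\]
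Its operator is $\iota\circ(1\otimes\beta)\circ(\eta_R\otimes1_M)$. By naturality in $\tilde\pi$ and by \eqref{eq:repro}, this is $\iota\circ(1\otimes\gamma)\circ\tilde\pi=\varphi_\bt$. So $\kappa$ is the kernel of $\varphi_\bt$, up to the sign involved in moving the shift.

It follows that $\pm\langle\varphi_\bt,\alpha\omega\rangle_P$ is the image of $(\delta^*\eta_R)(\alpha\omega)$ under
\[D_R\otimes_PR\xrightarrow{1\otimes\tilde\pi\iota}D_R\otimes_P\RG_ZR[n]\xrightarrow{\lambda}A[n].\]
The evaluation $D_R\otimes_PR\to D_P$ factors as $D_R\otimes_PR\to D_R\to D_P$, where the second arrow is the counit for $\Spec R\to W$. So by (D3), $\lambda$ is the natural map to $D_R\otimes_R\RG_ZR$ followed by the trace of $R$ along $Z$.

The map $D_R\otimes_PN\to D_R\otimes_RN$ is natural in $N\in\D(R)$, and $\tilde\pi\iota$ is a map in $\D(R)$. Hence the displayed composite is $D_R\otimes_PR\to D_R$ followed by \eqref{eq:ares}. This is the assertion.
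\end{proof}

\subsection{The Residue Theorem}

\begin{thm}\label{thm:main}
Let $f\colon X\to Y$ be separated, of finite type and of finite Tor-dimension, with fibres of dimension at most $n$. There is a unique $\co_X$-linear map $c_f\colon\Omega^n_{X/Y}\to\omega_f$ with the following property. Let $\Spec A\to Y$ be flat with $A$ noetherian, let $\Spec R$ be an affine open subscheme of $X\times_Y\Spec A$, and let $\bt\in R^n$ be such that $Z=V(\bt)$ is finite over $A$. Then
\begin{equation}\label{eq:main}
\ares_Z[c_f(\omega);\bt]=\Res_{R/A}[\omega;\bt]\qquad(\omega\in\Omega^n_{R/A}).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If $f$ is flat, then $\pm c_f$ is the fundamental class of \cite{AJL,LN}.
\item[(b)] If $f$ is smooth of relative dimension $n$, then $c_f$ is Verdier's isomorphism, as normalised in \cite{NS2}.
\item[(c)] If $f$ is proper and $Y=\Spec A$, let $\int_f\colon H^n(X,\Omega^n_{X/Y})\to A$ be the map induced by $c_f$ and the trace of $f$. For $Z$ as above, the composite of $\int_f$ with $H^n_Z(\Omega^n_{X/Y})\to H^n(X,\Omega^n_{X/Y})$ sends $[\omega;\bt]$ to the element \eqref{eq:closed}, extended additively in $\omega$.
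\end{enumerate}
\end{thm}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:detect}.

For existence, first let $X=\Spec R$ and $Y=\Spec A$. Multiply $c_P$ by the sign in Proposition~\ref{prop:key}. By (D1), the construction of $c_P$ commutes with flat base change and with inverting an element of $P$. So Proposition~\ref{prop:key} computes, for $w=c_P(\omega)$, all the residues that occur in Lemma~\ref{lem:detect}. They depend only on the image of $\omega$ in $\Omega^n_{R/A}$.

By that lemma, $c_P$ factors through a map $c_R\colon\Omega^n_{R/A}\to\omega_R$ which is independent of $P$. The maps $c_R$ commute with flat base change and principal localisation. They therefore glue to a map $c_f$, whose pull-back to any $\Spec R$ as in the statement is $c_R$. This gives \eqref{eq:main}.

(a) Take $P=R$, so that $\eta_R=\eta$. The map $\delta^*\eta\colon\delta^*\delta_*\co_X\to f^!\co_Y$ is the fundamental class \cite[\S4]{LN}. The choice of projection, and of the map from forms to Hochschild homology, affects only the sign.

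(b) Verdier's isomorphism commutes with flat base change and localisation, and its residues satisfy (R1), (R5) and (R6) \cite[\S\S3, 10]{NS2}. By Theorem~\ref{thm:formula} it satisfies \eqref{eq:main}.

(c) For proper $f$, the map $\Tr_Z$ is by definition the restriction of the trace of $f$. Now use \eqref{eq:main}.
\end{proof}

\section{\bf Transitivity}

We return to arbitrary rings.

\subsection{Iterated residues}

\begin{thm}\label{thm:R4}
Let $A\to B\to R$ be maps of rings. Let $\bs\in B^d$ be admissible over $A$, and $\bt\in R^e$ admissible over $B$. Then $(\bt,\bs)$ is admissible over $A$, and for $\mu\in\Omega^e_{R/A}$ and $\nu\in\Omega^d_{B/A}$,
\[\Res_{B/A}\bigl[\Res_{R/B}[\mu;\bt]\,\nu;\bs\bigr]=\Res_{R/A}[\mu\wedge\nu;\bt,\bs].\]
\end{thm}

\begin{proof}
We have $K(\bt,\bs;R)=K(\bt;R)\otimes_BK(\bs;B)$, so admissibility follows from Lemma~\ref{lem:trace}. By linearity we may assume $\mu=g\,d\bb$ and $\nu=d\bc$, with $g\in R$, $\bb\in R^e$ and $\bc\in B^d$.

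Adjoin $e+d$ square-zero variables $\eps,\eps'$ to all three rings. Apply Lemma~\ref{lem:trace} to $M=K(\bt+\eps\bb)$ and $N=K(\bs+\eps'\bc)$. The complex $N$ is obtained by base change from $A[\eps']$, so we may extract the coefficient of $\eps_1\cdots\eps_e$ first. This gives
\[\tau_{(\bt,\bs)}(g;\bb,\bc)=\tau_\bs\bigl(\tau_\bt(g;\bb);\bc\bigr),\]
where the inner term is formed over $B$ and is $B$-linear in $g$. Substitute $(gb_Ic_J;\bb^I,\bc^J)$ and sum with the signs $(-1)^{|I|+|J|}$. By \eqref{eq:closed}, the result is the asserted formula.
\end{proof}

The case $e=0$ says that if $R$ is perfect as a $B$-module, then
\begin{equation}\label{eq:proj}
\Res_{R/A}[g\nu;\bs]=\Res_{B/A}[\tr_B(g\mid R)\,\nu;\bs].
\end{equation}

\subsection{Restriction}

\begin{thm}\label{thm:R3}
Let $\bs$ be a sequence in an $A$-algebra $P$ such that $K(\bs)\to R:=P/(\bs)$ is a quasi-isomorphism. Let $\bt\in P^n$ have admissible image in $R$. Then
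\[\Res_{P/A}[d\bs\wedge\nu;\bs,\bt]=\Res_{R/A}[\nu|_R;\bt]\qquad(\nu\in\Omega^n_{P/A}).\]
\end{thm}

\begin{proof}
For $\bb\in P^n$, the map $K(\bs,\bt+\eps\bb;P[\eps])\to K(\bt+\eps\bb;R[\eps])$ is a quasi-isomorphism. In particular $(\bs,\bt)$ is admissible. Apply \eqref{eq:deform} to $(\bs,\bt)$, deformed by $(0,\dots,0,\bb)$, and cancel the factors $s_i$ by (R1). We get
\[\Res_{P/A}[g\,d\bs\wedge\theta_1\wedge\dots\wedge\theta_n;\bs,\bt^2]=\tau_\bt(g;\bb),\]
where the right side is formed in $R$. Take the alternating sum as in the proof of Theorem~\ref{thm:formula}. This gives the result for $\nu=g\,d\bb$.
\end{proof}

\section{\bf Traces of differential forms for finite maps}

\subsection{Perfect extensions}

\begin{thm}\label{thm:R10}
Let $R$ be a flat $A$-algebra, and $R'$ an $R$-algebra which is perfect as an $R$-module. There is an $R$-linear map $\tr_{R'/R}\colon\Omega^n_{R'/A}\to\HH_n(R)$, compatible with flat base change in $A$ and localisation in $R$, such that
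\[\Res_{R'/A}[\nu;\bt]=\Res_{R/A}[\tr_{R'/R}\nu;\bt]\]
for every admissible $\bt\in R^n$. If $R$ is smooth over $A$, or if $n\le1$, the target of this map is $\Omega^n_{R/A}$.
\end{thm}

\begin{proof}
Let $P$ be a flat $R$-algebra mapping to $R'$. Write $E$ for $R'$ viewed in $\D(P)$, and put $E^\vee=\RHom_R(E,R)$. Lemma~\ref{lem:kernel}, over the base $R$, gives a kernel $\theta\colon P\to E\otimes_RE^\vee$ for the identity of $E$. We regard $\theta$ as a map in $\D(P^e)$, where $P^e=P\otimes_AP$.

Define $\Phi\colon\D(R^e)\to\D(P^e)$ by $\Phi(L)=(E\boxtimes E^\vee)\otimes_{R^e}L$. Thus $\Phi(R)=E\otimes_RE^\vee$. The evaluation $E^\vee\otimes_PE\to R$ gives maps, natural in $L$,
\[u_L\colon\delta_P^*\Phi(L)\to\delta_R^*L,\qquad v_L\colon\Phi(L)\otimes_P(E\otimes_RM)\to E\otimes_R(L\otimes_RM),\]
for $M\in\D(R)$. Let $\tr_P\colon\HH_n(P)\to\HH_n(R)$ be the $R$-linear map induced by $u_R\circ\delta_P^*\theta$.

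As in Lemma~\ref{lem:pair}(a), $\tr_P$ is compatible with maps of flat $R$-algebras over $R'$. Take $P$ polynomial and surjecting on $R'$. The proof of Lemma~\ref{lem:descend}, with $Q=R[x_0,\dots,x_n]$, shows that $\tr_P\circ\alpha$ descends to a map $\tr_{R'/R}$ on $\Omega^n_{R'/A}$. Since $E$ is perfect over $R$, the construction commutes with flat base change and localisation.

Now take $M=K(\bt;R)$ and $M'=E\otimes_RM=K(\bt;R')$. Then $M'^*=E^\vee\otimes_RM^*$, and $\ev_{M'}$ is the composite of the two evaluations. Hence $\Phi(M[n]\boxtimes M^*)=M'[n]\boxtimes M'^*$.

Let $\kappa$ be the kernel of $\varphi_\bt$ over $R$. By the choice of $\theta$, the map $v_R\circ(\theta\otimes1)$ is the identity of $M'$. So naturality of $v$ shows that the operator of $\Phi(\kappa)\circ\theta$ is $1_E\otimes\varphi_\bt$, which is the map $\varphi_\bt$ for $R'$. Naturality of $u$ now gives
\[\langle1_E\otimes\varphi_\bt,h\rangle_P=\langle\varphi_\bt,\tr_Ph\rangle_R\qquad(h\in\HH_n(P)),\]
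which is the required formula. The last assertion holds because $\alpha$ is then bijective.
\end{proof}

\begin{cor}\label{cor:trace}
Let $f\colon X\to Y$ be as in Theorem~\ref{thm:main}, and let $h\colon X'\to X$ be finite and of finite Tor-dimension. Then, for local sections $g$ of $h_*\co_{X'}$ and $\omega$ of $\Omega^n_{X/Y}$,
\[\Tr_h\bigl(c_{fh}(g\,h^*\omega)\bigr)=c_f\bigl(\tr(g\mid h_*\co_{X'})\,\omega\bigr).\]
If $f$ is smooth, then $\Tr_h\circ\,h_*c_{fh}=c_f\circ\tr_{X'/X}$, with $\tr_{X'/X}$ given locally by Theorem~\ref{thm:R10}.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:detect} it suffices to compare residues. By (D3) and \eqref{eq:main}, the two comparisons are \eqref{eq:proj} and Theorem~\ref{thm:R10}.
\end{proof}

If $X$ and $X'$ are both smooth of relative dimension $n$, it follows that $\tr_{X'/X}$ is the trace studied in \cite[\S9.2]{NS2}.

\subsection{Complete intersections}
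Let $R$ be any $A$-algebra, and let $P$ be a principal localisation of $R[T_1,\dots,T_d]$. Suppose that $\bs\in P^d$ is such that $K(\bs)$ resolves $R'=P/(\bs)$, and that $R'$ is finite projective over $R$. Lift $\nu\in\Omega^n_{R'/A}$ to $\tilde\nu\in\Omega^n_{P/A}$, and write
\[d\bs\wedge\tilde\nu=\sum_jx_j\,d\bT\wedge\nu_j+\xi\qquad(x_j\in P,\ \nu_j\in\Omega^n_{R/A}),\]
where each term of $\xi$ has fewer than $d$ factors $dT_i$. Put
\[\sigma(\nu)=\sum_j\Res_{P/R}[x_j\,d\bT;\bs]\,\nu_j\in\Omega^n_{R/A}.\]
This is independent of the lift, because the symbol kills $(\bs)\Omega^d_{P/R}$. It is the recipe for the Kunz--Lipman trace \cite[\S16]{Ku}, \cite[\S9.2]{NS2}.

\begin{prop}\label{prop:ci}
$\Res_{R'/A}[\nu;\bt]=\Res_{R/A}[\sigma(\nu);\bt]$ for every admissible $\bt\in R^n$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:R3}, the left side is $\Res_{P/A}[d\bs\wedge\tilde\nu;\bs,\bt]$. Apply Theorem~\ref{thm:R4} to $A\to R\to P$. The terms $x_j\,d\bT\wedge\nu_j$ give the right side. The form $\xi$ is a sum of forms $\mu\wedge\nu'$ with $\nu'\in\Omega^n_{R/A}$ and with $\mu$ mapping to zero in $\Omega^d_{P/R}$, so it contributes nothing.
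\end{proof}

\section{\bf The Residue Symbol}

\subsection{Statements}
Let $A\to R$ be any map of rings and $\bt\in R^n$ admissible. For positive integers $\mathbf k=(k_1,\dots,k_n)$, put $\bt^{\mathbf k}=(t_1^{k_1},\dots,t_n^{k_n})$. Let $\mathbf e_i$ be the $i$-th unit vector.

\begin{thm}\label{thm:R}
The symbol has the following properties.
\begin{enumerate}
\item[(R1)] The transformation law of the introduction.
\item[(R2)] Let $R\to R'$ be \'etale, with $R'/(\bt)$ finite over $R/(\bt)$, and let $r\in R$ lift its rank. Then $\Res_{R'/A}[\omega;\bt]=\Res_{R/A}[r\omega;\bt]$ for $\omega\in\Omega^n_{R/A}$.
\item[(R3)] The restriction formula, Theorem~\ref{thm:R3}.
\item[(R4)] Transitivity, Theorem~\ref{thm:R4}.
\item[(R5)] Tor-independent base change, and hence arbitrary base change if $R$ is flat.
\item[(R6)] $\Res_{R/A}[g\,d\bt;\bt]=\tr_A(g\mid K(\bt))$.
\item[(R7)] $\Res_{R/A}[d\bt;\bt^{\mathbf k}]=0$ unless every $k_i$ is $1$.
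\item[(R8)] $\Res_{R/A}[\omega;\bt]=0$ for $\omega\in(\bt)\Omega^n_{R/A}$.
\item[(R9)] $\Res_{R/A}[d\nu;\bt^{\mathbf k}]=\sum_ik_i\Res_{R/A}[dt_i\wedge\nu;\bt^{\mathbf k+\mathbf e_i}]$ for $\nu\in\Omega^{n-1}_{R/A}$.
\item[(R10)] Compatibility with traces, Theorem~\ref{thm:R10} and Proposition~\ref{prop:ci}.
\end{enumerate}
\end{thm}

\subsection{Proofs}
Only (R2), (R7) and (R9) remain.

\subsubsection*{Proof of \textup{(R2)}}
Let $R^h$ be the henselisation of $R$ along $(\bt)$. The finite \'etale $R/(\bt)$-algebra $R'/(\bt)$ lifts to a finite \'etale $R^h$-algebra $R''$. As $R''$ is henselian along $(\bt)$, the identity of $R'/(\bt)$ lifts to a map $R'\otimes_RR^h\to R''$, which is \'etale. (For these facts on henselian pairs see \cite{St}.) So $R\to R^h$ and $R'\to R''$ are flat, and are bijective modulo $(\bt)$. By Corollary~\ref{cor:inv} we may replace $R\to R'$ by $R^h\to R''$. Now apply \eqref{eq:proj} with $g=1$, and (R8). \qed

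\subsubsection*{Proof of \textup{(R7)}}
Pass to $A'=A[z_1,\dots,z_n]/(z_1^{k_1},\dots,z_n^{k_n})$. There $t_i^{k_i}=(t_i-z_i)q_i$, where $q_i=\sum_{j<k_i}z_i^jt_i^{k_i-1-j}$. By (R6) and (R1),
\[\tr_{A'}\bigl(1\mid K(\bt-\mathbf z)\bigr)=\Res[q_1\cdots q_n\,d\bt;\bt^{\mathbf k}].\]
The left side is a locally constant integer, so it lies in $A$. By (R5), the coefficient of $\prod_iz_i^{k_i-1}$ on the right is $\Res_{R/A}[d\bt;\bt^{\mathbf k}]$. \qed

\subsubsection*{Proof of \textup{(R9)}}
Let $n\geq1$, $t=t_1\cdots t_n$ and $\tilde R=R[1/t]$. By (R1) there is a well-defined map $\operatorname{res}\colon\Omega^n_{\tilde R/A}\to A$ sending $\omega/\prod_it_i^{k_i}$ to $\Res_{R/A}[\omega;\bt^{\mathbf k}]$. It is unchanged when $\bt$ is replaced by $\bt^m$. Formula (R9) says that $\operatorname{res}$ kills $d(\nu/\prod_it_i^{k_i})$. Replacing $\bt$ by a power, we need only show that it kills $d(b_1/t)\wedge db_2\wedge\dots\wedge db_n$ for $b_i\in R$.

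By \eqref{eq:tau}, for every $\bb\in R^n$,
\[\operatorname{res}\bigl(d(b_1/t_1)\wedge\dots\wedge d(b_n/t_n)\bigr)=\tau_\bt(1;\bb)=0,\]
since the trace of the identity is a locally constant integer. It therefore suffices to prove that
\[d\Bigl(\frac{b_1}{t}\Bigr)\wedge db_2\wedge\dots\wedge db_n=\sum_{I\subset\{2,\dots,n\}}(-1)^{|I|}\,d\Bigl(\frac{b_1b_I}{t_1}\Bigr)\wedge d\Bigl(\frac{b_2^I}{t_2}\Bigr)\wedge\dots\wedge d\Bigl(\frac{b_n^I}{t_n}\Bigr).\]
Put $g_i=1/t_i$, and expand the first factor on the right as
\[b_I\,d(b_1g_1)+b_1g_1\sum_{j\in I}b_{I\smallsetminus\{j\}}\,db_j .\]
Sum over $I$, using $d(b_ig_i)-b_i\,dg_i=g_i\,db_i$. The first summand contributes $g_2\cdots g_n\,d(b_1g_1)\wedge db_2\wedge\dots\wedge db_n$. The summand indexed by $j$ contributes the wedge product with $b_1g_1\,db_j$ in the first place, $-dg_j$ in the $j$-th place, and $g_i\,db_i$ in the others. Interchanging $db_j$ and $dg_j$ removes the minus sign. By the Leibniz rule, the total is the left side. \qed

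\begin{rem}
Let $f$ be as in Theorem~\ref{thm:main}, with $X$ not necessarily affine, and let $\bt$ be global sections with $Z=V(\bt)$ finite over $Y$. Define the symbol by the left side of \eqref{eq:main}. After base change to the henselisation of a local ring of $Y$, the scheme $Z$ is a disjoint union of local schemes. Each has an affine neighbourhood missing the others, and the symbol is the sum of the symbols of these neighbourhoods. The scheme-theoretic forms of the formulas thus reduce to Theorem~\ref{thm:R}. For (R4) one henselises the intermediate scheme as well, which is harmless by Corollary~\ref{cor:inv}.
\end{rem}

\subsection{The converse half of (R8)}
By (R8) there is an $R$-linear map
\[\ell_\bt\colon\Omega^n_{R/A}/(\bt)\Omega^n_{R/A}\longrightarrow\Hom_A(R/(\bt),A),\qquad\omega\mapsto\bigl(g\mapsto\Res_{R/A}[g\omega;\bt]\bigr).\]
In the smooth case, the classical (R8) also asserts that $\ell_\bt$ is injective.

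\begin{thm}\label{thm:R8}
Let $R$ be flat and of finite type over a noetherian ring $A$, with all non-empty fibres of pure dimension $n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is smooth over $A$.
\item[(b)] For every noetherian $A$-algebra $A'$, and every admissible $\bt$ of length $n$ in a principal localisation of $R\otimes_AA'$, the map $\ell_\bt$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is smooth, then $D_R\cong\Omega^n_{R/A}[n]$ through $c_f$, and $\pm\ell_\bt$ is the isomorphism \eqref{eq:locdual}. So (a) implies (b).

Assume (b). We may suppose that $A=k$ is an algebraically closed field. Let $(\co,\mathfrak m)$ be the local ring at a closed point, and $N=\dim_k\mathfrak m/\mathfrak m^2\geq n$. We must show that $N=n$.

By prime avoidance there is a system of parameters $\bt$ which is linearly independent modulo $\mathfrak m^2$. Localise so that $V(\bt)$ is the chosen point, and put $L=\Omega^n_{R/k}/(\bt)\Omega^n_{R/k}$. Then $d\bt$ is non-zero in $L/\mathfrak mL=\bigwedge^n(\mathfrak m/\mathfrak m^2)$.

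Elements of $\mathfrak m$ act nilpotently on the cohomology of $K(\bt)$, so they have trace zero. By (R6) and the injectivity of $\ell_\bt$, we get $\mathfrak m\,d\bt=0$ in $L$. Thus $k\,d\bt$ is a submodule of $L$ not contained in $\mathfrak mL$, and so it is a direct summand. But $L$ embeds in $\Hom_k(\co/(\bt),k)$, whose socle is one-dimensional. Hence $L=k\,d\bt$.

If $n=0$, this says that $\co=k$. If $n\ge1$, it gives $\binom Nn=1$, so that $N=n$.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $k$ be a field.

1) Finite Tor-dimension cannot be dropped from Theorem~\ref{thm:main}. Take $A=k[x,y]/(xy)$, $R=A/(y)$ and $n=0$. Then $\omega_R=\Hom_A(R,A)=xA$. The map $A\to R$ is an isomorphism where $x\neq0$, so $c_f(1)$ would have to equal $1$ there. No element of $xA$ does.

2) Tor-independence cannot be dropped from (R5). For $A=k[x]$, $R=A/(x)$ and $n=0$, the residue of $1$ is $\tr_A(1\mid R)=0$. After the underived base change to $k$ it is $1$.

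3) Perfection cannot be dropped from Theorem~\ref{thm:R10}. Take $R=k[u^2,u^3]\subset R'=k[u]$ and $n=1$. The complex $K(t+\eps b)\otimes(R'/R)[\eps]$ has two equal terms in adjacent degrees, so elements of $R$ have trace zero on it. By \eqref{eq:closed}, forms on $R$ have the same residues over $R$ as over $R'$. They map into $uk[u]\,du$, so $\Res_{R/k}[u^3\omega;u^4]=0$ for every $\omega\in\Omega^1_{R/k}$. On the other hand $\Res_{R'/k}[u^3du;u^4]=1$. Hence no $R$-linear trace satisfies (R10).
\end{rem}

\end{document}
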